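# Rigidity of doubly Cohen–Macaulay complexes by contracting edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nevo proved that, for $d\ge3$, the graph of a $(d-1)$-dimensional doubly Cohen–Macaulay complex is generically $d$-rigid. We give a short, self-contained proof, valid over every field. We show that the graph can be reduced to $K_d$ by contracting edges that lie in at least $d-1$ triangles. The contractions follow an explicit rule, and one connectivity argument justifies all of them. The proof does not use Fogelsanger's theorem, decompositions into cycles, or the gluing and cone lemmas.

## 1. Introduction

A finite simplicial complex $K$ is *doubly Cohen–Macaulay* (2-CM) over a field if it is Cohen–Macaulay and, for every vertex $y$, the deletion $K-y$ is Cohen–Macaulay of the same dimension.

**Theorem 1** (Nevo [10]). *Let $d\ge3$, and let $K$ be a $(d-1)$-dimensional complex that is 2-CM over some field. Then the graph of $K$ is generically $d$-rigid.*

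### Previous work

Nevo's proof has two layers. He first decomposes $K$ into suitably overlapping minimal homology cycles, by an induction on dimension that starts from ear decompositions. He then applies the gluing lemma and Fogelsanger's theorem [7] that minimal cycles have rigid graphs.

Fogelsanger's theorem needs a second decomposition, because contracting an edge can destroy the minimality of a cycle. It also needs gluing and Whiteley's vertex splitting lemma [14]. Cruickshank, Jackson and Tanigawa [6, §3] give a self-contained proof for $\mathbb Z_2$ coefficients, and Oba [11, §3] summarizes the decomposition for general coefficients. Athanasiadis and Welker [4] extended Nevo's argument to connected Buchsbaum\* complexes.

There is also an algebraic approach, through the Lefschetz theorems of Adiprasito, Papadakis and Petrotou [2, 12]. See [9] for an account in characteristic 2. It yields much more than rigidity, and uses generic Artinian reductions, duality and differential operators.

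The closest precedent for our approach is due to Adamaszek, Adamaszek, Mnich and Schmidt [1]. They studied lower bounds for locally $k$-connected graphs, and proved combinatorially that connected, locally 2-connected graphs are, in their terminology, $M_3$-rigid. For general $d$, local $(d-1)$-connectivity alone does not imply $d$-rigidity (see Section 6).

### What is new

Graphs are finite and simple, so loops and repeated edges are discarded after a contraction. We write $N(v)$ for the set of neighbours of $v$, and $G[X]$ for the subgraph induced on $X$. A graph is *$k$-connected* if deleting fewer than $k$ vertices always leaves a nonempty connected graph.

An *$m$-ordering* of a graph is an ordering $v_1,\dots,v_n$ of its vertices, with $n\ge m$, in which $v_1,\dots,v_m$ form a clique and every later vertex has at least $m-1$ earlier neighbours.

Fix $d$. Call an edge *good* if its ends have at least $d-1$ common neighbours. Write $H\to H'$ if $H'$ is obtained from $H$ by a possibly empty sequence of edge contractions, each edge being good when it is contracted.

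**Theorem 2.** *Let $d\ge2$. Suppose that $G$ has a $d$-ordering and that $G[N(v)]$ is $(d-1)$-connected for every vertex $v$. Then $G\to K_d$.*

The contraction rule is as follows. Go through the vertices from last to first, and at each vertex $v$ contract into $v$ all of its later neighbours in the current graph. We never need the contracted graphs to come from complexes or to satisfy the hypotheses of Theorem 2. This is why no decomposition is required.

Our contribution is this argument, which treats all $d$ at once, and the resulting proof of Theorem 1. To my knowledge, Theorem 2 is new for $d\ge4$. In view of [1], I claim no priority for the statement when $d=3$.

Section 2 proves Theorem 2. Sections 3 and 4 deduce Theorem 1 from standard facts, which we also prove. We quote only Reisner's criterion and the rank criterion for rigidity, and both serve just to translate the definitions.

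## 2. The contraction argument

For $T\subseteq V(G)$, let $G_T$ be the graph obtained from $G$ by contracting each component of $G-T$ to a single vertex.

**Lemma 3.** *Suppose that $v\notin T$ has at least $d-1$ neighbours in $T$, and that $G[N(v)]$ is $(d-1)$-connected.*

*(a) If $C$ is a component of $G-T-v$ adjacent to $v$, then at least $d-1$ vertices of $T$ are adjacent to both $v$ and $C$.*

*(b) $G_{T\cup\{v\}}\to G_T$.*

*Proof.* (a) Let $Y$ be the set of vertices of $T$ adjacent to both $v$ and $C$, and suppose that $|Y|<d-1$. Then $G[N(v)]-Y$ is connected and meets both $C$ and $T$. So it has an edge with exactly one end in $C$. The other end lies in $T$, because $C$ is a component of $G-T-v$ and $v\notin N(v)$. That end therefore belongs to $Y$, a contradiction.

(b) The component of $G-T$ containing $v$ consists of $v$ and the components $C$ in (a). The other components of $G-T$ are the remaining components of $G-T-v$. So $G_T$ is obtained from $G_{T\cup\{v\}}$ by contracting the edges $vC$ one at a time. By (a), the ends of each such edge have $d-1$ common neighbours in $T$. They keep these neighbours throughout, since no vertex of $T$ is merged. ∎

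*Proof of Theorem 2.* Let $v_1,\dots,v_n$ be a $d$-ordering, and put $T_i=\{v_1,\dots,v_i\}$. Applying Lemma 3(b) to $v_n,v_{n-1},\dots,v_d$ in turn gives
$$G=G_{T_n}\to G_{T_{n-1}}\to\cdots\to G_{T_{d-1}}.$$

It remains to identify the last graph. The ordering shows that $G$ is connected, so each component of $G-T_d$ is adjacent to some vertex $v$ of the clique $T_d$. By Lemma 3(a) with $T=T_d\setminus\{v\}$, it is adjacent to every vertex of $T_d$, and in particular to $v_d$. Hence $G-T_{d-1}$ is connected, and $G_{T_{d-1}}=K_d$. ∎

## 3. Graphs of 2-CM complexes

Call a complex *normal* if it is pure and every link of dimension at least one is connected. This includes the link of the empty face, which is the complex itself. Links in a normal complex are normal.

By Reisner's criterion [13], a Cohen–Macaulay complex is pure and each of its links has vanishing reduced homology below its top dimension. In particular it is normal. This is our only use of the Cohen–Macaulay property.

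The next lemma is a form of the standard fact that normal complexes are strongly connected.

**Lemma 4.** *If $\Delta$ is normal with facets of size $m\ge2$, then its graph has an $m$-ordering and is $(m-1)$-connected.*

*Proof.* Begin the ordering with the vertices of a facet. Suppose that the set $T$ of vertices listed so far is not the whole vertex set. Choose facets $F\subseteq T$ and $F'\not\subseteq T$ with $\sigma=F\cap F'$ as large as possible.

If $|\sigma|\le m-2$, the link of $\sigma$ is connected. Among the facets containing $\sigma$, one that lies in $T$ must then share a vertex outside $\sigma$ with one that does not. This contradicts maximality. So $|\sigma|=m-1$, and the remaining vertex of $F'$ lies outside $T$ and has at least $m-1$ neighbours in $T$. List it next. Continuing gives an $m$-ordering.

Now delete fewer than $m-1$ vertices. Part of the initial clique survives, and every other surviving vertex has an earlier surviving neighbour. So the remaining graph is connected. ∎

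**Proposition 5.** *Let $d\ge3$, and let $G$ be the graph of a $(d-1)$-dimensional 2-CM complex $K$. Then $G\to K_d$.*

*Proof.* By Lemma 4, $G$ has a $d$-ordering. Fix a vertex $v$. Its link has dimension $d-2\ge1$ and vertex set $N(v)$, so $G[N(v)]$ is connected.

For every $y\in N(v)$, the link of $v$ in $K-y$ is normal, has facets of size $d-1$, and has vertex set $N(v)\setminus\{y\}$. By Lemma 4, $G[N(v)]-y$ is $(d-2)$-connected. Hence $G[N(v)]$ is $(d-1)$-connected, and Theorem 2 applies. ∎

## 4. From contractions to rigidity

Let $H$ be a graph and $p:V(H)\to\mathbb R^d$. An *infinitesimal motion* of $(H,p)$ is a map $x:V(H)\to\mathbb R^d$ such that
$$\langle p_a-p_b,\;x_a-x_b\rangle=0\qquad\text{for every edge }ab.\tag{1}$$
Let $\mu(H)$ be the minimum, over all $p$, of the dimension of the space of infinitesimal motions. The minimum is attained on a dense open set of $p$. The rank criterion of Asimow and Roth [3] says that a graph $H$ with at least $d$ vertices is generically $d$-rigid if and only if $\mu(H)\le\binom{d+1}2$.

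The following is Whiteley's vertex splitting lemma [14], with its usual proof.

**Lemma 6.** *If $uv$ is a good edge of $H$, then $\mu(H)\le\mu(H/uv)$.*

*Proof.* Let $w_1,\dots,w_{d-1}$ be common neighbours of $u$ and $v$, and call the merged vertex $v$. Choose $p$ attaining $\mu(H/uv)$ such that the vectors $p_v-p_{w_i}$ are linearly independent. Complete them to a basis of $\mathbb R^d$ by a vector $z$.

For $t\in\mathbb R$, put $p_u=p_v+tz$. Let $M_t$ be the solution space of (1) for $H$, with the equation for $uv$ replaced by $\langle z,x_u-x_v\rangle=0$. For $t\ne0$ this only rescales an equation, so $\dim M_t\ge\mu(H)$.

For $t=0$, subtracting the equations for $uw_i$ and $vw_i$ gives $\langle p_v-p_{w_i},x_u-x_v\rangle=0$. Thus $x_u-x_v$ is orthogonal to a basis, so $x_u=x_v$. The equations now reduce to those of $H/uv$, and so $\dim M_0=\mu(H/uv)$.

A nonzero minor stays nonzero under a small perturbation. Hence $\dim M_t\le\dim M_0$ for small $t$, which proves the lemma. ∎

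*Proof of Theorem 1.* Let $G$ be the graph of $K$. Proposition 5 and Lemma 6 give $\mu(G)\le\mu(K_d)$.

Place the vertices of $K_d$ at the standard basis vectors. The $\binom d2$ equations (1) are then independent, since for $i\neq j$ the $j$-th coordinate of $x_i$ occurs in the equation for $ij$ and in no other. Therefore
$$\mu(G)\le\mu(K_d)\le d^2-\binom d2=\binom{d+1}2,$$
and $G$ is generically $d$-rigid. ∎

## 5. Face numbers

Nevo's two enumerative consequences follow from Proposition 5 by counting, without rigidity or face rings. Let $f_i$ be the number of $i$-dimensional faces, and let $n=f_0$. Recall that
$$g_0=1,\qquad g_1=n-d-1,\qquad g_2=f_1-dn+\binom{d+1}2.$$
The face numbers of a stacked $d$-polytope with $n$ vertices are
$$\varphi_i(n,d)=\begin{cases}\binom di n-i\binom{d+1}{i+1},&1\le i\le d-2,\\[2pt](d-1)n-(d+1)(d-2),&i=d-1.\end{cases}$$

**Corollary 7** (Nevo [10]). *Let $K$ be a $(d-1)$-dimensional 2-CM complex, where $d\ge3$. Then $(g_0,g_1,g_2)$ is an $M$-sequence, and Barnette's inequalities $f_i\ge\varphi_i(n,d)$ hold for $1\le i\le d-1$.*

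*Proof.* Contracting a good edge removes one vertex and at least $d$ edges. So Proposition 5 gives
$$f_1\ge\binom d2+d(n-d)=dn-\binom{d+1}2,\tag{2}$$
that is, $g_2\ge0$. Since $K-y$ has a facet of size $d$, we have $g_1\ge0$. The bound $f_1\le\binom n2$ is equivalent to $g_2\le\binom{g_1+1}2$. We can therefore take the monomial $1$, a set of $g_1$ variables, and any $g_2$ quadratic monomials in them. These form an order ideal, so $(g_0,g_1,g_2)$ is an $M$-sequence.

For the other inequalities we use the standard McMullen–Perles–Walkup induction on $d$ (see [5, 8]). It starts at $d=2$, where a 2-CM graph has minimum degree at least two, so $f_1\ge n=\varphi_1(n,2)$.

Let $d\ge3$. The case $i=1$ is (2). For $i\ge2$, write $\varphi_{i-1}(m,d-1)=am-b$, where
$$(a,b)=\begin{cases}\left(\binom{d-1}{i-1},\,(i-1)\binom di\right),&i\le d-2,\\[2pt]\bigl(d-2,\;d(d-3)\bigr),&i=d-1.\end{cases}$$
Vertex links are 2-CM, because $\operatorname{lk}_K(v)-y=\operatorname{lk}_{K-y}(v)$. By induction and (2),
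$$(i+1)f_i=\sum_v f_{i-1}(\operatorname{lk}_K v)\ge2af_1-bn\ge ad(2n-d-1)-bn=(i+1)\varphi_i(n,d).\qquad∎$$

## 6. Remarks

**Other complexes.** The proof of Proposition 5 uses only that $K$ is normal and that $\operatorname{lk}_K(v)-y$ is normal of dimension $d-2$ for every edge $vy$. It therefore applies to every connected complex whose vertex links are 2-CM of dimension $d-2\ge1$. This includes the connected Buchsbaum\* complexes of [4].

It also includes all connected triangulated closed manifolds of dimension at least two. For a closed surface of any genus, local 2-connectivity holds simply because vertex links are cycles. We do not claim to reprove Fogelsanger's theorem for all minimal cycles, whose links may be disconnected.

**The ordering in Theorem 2 cannot be replaced by connectedness.** Consider the halved 5-cube. Its vertices are the even-weight vectors in $\{0,1\}^5$, adjacent when they differ in two coordinates. It is connected and has 16 vertices and 80 edges. A graph with these parameters already appears in [1].

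Each neighbourhood induces the complement of the Petersen graph. This complement is 6-connected, since a separator of size at most five would force a $K_{1,4}$ or a $K_{2,3}$ in the Petersen graph. But $80<84=7\cdot16-\binom82$, so the halved 5-cube is not 7-rigid.
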